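\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Well-posedness of non-autonomous linear evolution equations under strong continuity: Kato's problem and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Kato's basic generation theorem of 1970 yields a unique evolution system for generators $A(t)$ that are stable in a Banach space $X$ and in an admissible subspace $Y$, provided $t \mapsto A(t)|_Y$ is norm continuous. We settle his question whether strong continuity is enough. If $X$ has a Schauder basis or is a separable Banach lattice, the theorem holds in $X$ under strong continuity if and only if $X$ is reflexive: in all other spaces of these classes uniqueness fails. Existence can fail as well. We construct an equation in $\ell^1 \oplus c_0$ with an initial value in $Y$ that has no weak solution, and an equation in a separable space that has no evolution system. On the positive side, strong continuity suffices in any Banach space if the operators $A(t)|_Y$ are weakly compact or if the unit ball of $Y$ is closed in $X$. An application concerns sums of generators.
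\end{abstract}

{\small \noindent \emph{2020 Mathematics Subject Classification:} 47D06 (primary), 34G10, 46B10, 46B15 (secondary)\\
\emph{Key words and phrases:} non-autonomous evolution equations of hyperbolic type, stable families, strong continuity, reflexivity}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{align} \label{ivp}
x' = A(t)x \quad (t \in [s,1]), \qquad x(s) = y,
\end{align}
for semigroup generators $A(t)$, $t \in I := [0,1]$, in a Banach space $X$. The theory of such equations of hyperbolic type rests on Theorem~4.1 of Kato~\cite{Kato70} (Theorem~5.3.1 of~\cite{Pazy83}). It involves a second Banach space $Y$, densely and continuously embedded in $X$, and the following conditions.
\begin{itemize}
\item[(K1)] The family $A$ is stable in $X$.
\item[(K2)] $Y$ is $A(t)$-admissible for all $t$, and the parts of the $A(t)$ in $Y$ form a stable family in $Y$.
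\item[(K3)] $Y \subset D(A(t))$ and $A(t)|_Y \in L(Y,X)$ for all $t$, and $t \mapsto A(t)y$ is continuous for all $y \in Y$.
\end{itemize}
Kato assumes in addition that $t \mapsto A(t)|_Y$ is continuous in the \emph{norm} of $L(Y,X)$. He concludes that there is exactly one evolution system $U$ with
\begin{align} \label{katodiff}
\partial_t^+ U(t,s)y \big|_{t=s} = A(s)y \quad \text{and} \quad \partial_s U(t,s)y = -U(t,s)A(s)y \qquad (y \in Y),
\end{align}
and he obtains it as the limit of products of the semigroups $e^{A(t)\,\cdot}$. As recorded in the introduction of~\cite{Ishii82}, he also proposed the problem of treating families that are only strongly continuous, as in~(K3).

There are several positive results in this direction. Kobayasi~\cite{Kobayasi79} removed norm continuity from Theorem~6.1 of~\cite{Kato70}, where (K2) is strengthened by means of isomorphisms $S(t): Y \to X$. Schmid~\cite{Schmid16} removed it from Kato's theorem on group generators with uniformly convex $Y$. He also showed that strong continuity conditions suffice, even without (K2), when the $p$-fold commutators of the $A(t)$ are scalars. Yagi~\cite{Yagi79} treated reflexive spaces under further assumptions on the adjoints $A(t)^*$ and on mollifying operators. Measurability hypotheses were studied by Kato~\cite{Kato73} and Ishii~\cite{Ishii82}. For separable reflexive $X$, existence and uniqueness of a propagator were obtained by Neidhardt and Zagrebnov~\cite{NZ09} with evolution semigroups; see also the method of sums of Da Prato and Grisvard~\cite{DPG75}. We know of no earlier result showing that norm continuity is ever needed.

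We decide here whether (K1)--(K3) alone imply the conclusion of Kato's theorem. The answer depends on the geometry of $X$. For spaces with a Schauder basis (Theorem~\ref{thm:main}) and for separable Banach lattices (Corollary~\ref{cor:lattice}) it reads as follows:
\begin{center}
\emph{Kato's theorem holds in $X$ under strong continuity if and only if $X$ is reflexive.}
\end{center}
In particular, it fails in $L^1(0,1)$, $C[0,1]$, $\ell^1$ and $c_0$. What fails in all these spaces is the uniqueness assertion. A second construction shows that the existence assertion is false too (Theorem~\ref{thm:nonex}). In $\ell^1 \oplus c_0$, conditions (K1)--(K3) do not guarantee even a weak solution of~\eqref{ivp} for $y \in Y$, and in a suitable separable space there need not be any evolution system with~\eqref{katodiff}. We complement these results by two conditions under which strong continuity does suffice in an arbitrary Banach space (Theorem~\ref{thm:pos}). They cover the cases where $X$ or $Y$ is reflexive and give convergence of the products along all partitions.

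Both counterexamples come from one mechanism. The space $Y$ carries the distribution of a Markov chain which does not explode when $t$ is frozen, but which does explode when $t$ is allowed to run. The norm of $X$ is so weak that the states of the chain converge in $X$ to a point outside $Y$. Thus every finite product of the semigroups stays in $Y$, while the true motion leaves $Y$ and reaches a point about which (K3) says nothing. To carry this out in a general non-reflexive space we use non-shrinking Schauder decompositions and a theorem of Zippin~\cite{Zippin68}. This device is borrowed from the ergodic characterization of reflexivity by Fonf, Lin and Wojtaszczyk~\cite{FLW01}. A counterpart in the parabolic theory is the theorem of Kalton and Lancien~\cite{KL00} on maximal regularity.

Section~2.1 contains the positive results. Sections~2.2 and~2.3 treat non-uniqueness and non-existence, and Section~2.4 comments on the hypotheses and on earlier work. Section~3 gives applications to Banach lattices and to sums of generators.

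\section{Abstract well-posedness and ill-posedness results}

All Banach spaces are complex, and $\Delta := \{(s,t) \in I^2 : s \le t\}$. A family of generators is \emph{stable} if there are $M \ge 1$ and $\omega \in \R$ with
\begin{align*}
\norm{e^{A(t_n)s_n} \dotsb e^{A(t_1)s_1}} \le M e^{\omega(s_1 + \dots + s_n)} \qquad (t_1 \le \dots \le t_n, \ s_i \ge 0).
\end{align*}
The space $Y$ is \emph{$A(t)$-admissible} if $e^{A(t)\,\cdot}$ restricts to a strongly continuous semigroup on $Y$. A pair $(A,Y)$ with (K1)--(K3) will be called a \emph{Kato family} in $X$.

A \emph{Kato system} for $(A,Y)$ is a strongly continuous family of bounded operators $U(t,s)$ on $X$, $(s,t) \in \Delta$, such that $U(t,s)U(s,r) = U(t,r)$ and
\begin{align} \label{katoint}
U(t,s)y - y = \int_s^t U(t,\tau)A(\tau)y \, d\tau \qquad (y \in Y).
\end{align}
By strong continuity, \eqref{katoint} is equivalent to $U(t,t) = 1$ together with~\eqref{katodiff}.

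For a partition $\pi$ of $I$, let $\tau_\pi$ be the largest partition point not exceeding $\tau$. The \emph{product approximant} $U_\pi$ is the evolution generated by the step function $\tau \mapsto A(\tau_\pi)$. It is a time-ordered product of the semigroups, and
\begin{align} \label{approx}
U_\pi(t,s)y - y = \int_s^t U_\pi(t,\tau) A(\tau_\pi) y \, d\tau \qquad (y \in Y).
\end{align}
Finally, $B_Y$ is the closed unit ball of $Y$, and $K$ is the closure of $B_Y$ in $X$.

\subsection{Well-posedness under strong continuity}

Let $(A,Y)$ be a Kato family. We use the same stability constants $M, \omega$ in $X$ and $Y$. In the two proofs of this subsection we replace $A(t)$ by $A(t) - \omega$, so that all time-ordered products are bounded by $M$ in both spaces. The number $L := \sup_t \norm{A(t)}_{L(Y,X)}$ is finite by the uniform boundedness principle.

We first reduce the problem to uniqueness for the adjoint equation. A \emph{null solution} is a bounded, weak$^*$ continuous map $\psi: I \to X^*$ with
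\begin{align} \label{null}
\psi(s)y = \int_s^1 \psi(\tau) A(\tau) y \, d\tau \qquad (s \in I, \ y \in Y).
\end{align}

\begin{prop} \label{prop:null}
Suppose $(A,Y)$ is a Kato family whose only null solution is $0$. Then it has exactly one Kato system $U$, and $U_\pi(t,s)x \to U(t,s)x$ uniformly on $\Delta$ as $\operatorname{mesh}(\pi) \to 0$, for every $x \in X$.
\end{prop}

\begin{proof}
Suppose that $U_\pi(t,s)x$ is not uniformly Cauchy for some $x$. Then there are $\eps > 0$, partitions $\pi_n, \pi_n'$ with mesh tending to $0$, points $(s_n,t_n) \in \Delta$ and unit vectors $\varphi_n \in X^*$ such that $|\psi_n(s_n)x| \ge \eps$, where
\begin{align*}
\psi_n(\tau) := \varphi_n \circ \big( U_{\pi_n}(t_n,\tau) - U_{\pi_n'}(t_n,\tau) \big) \quad (\tau \le t_n), \qquad \psi_n(\tau) := 0 \quad (\tau > t_n).
\end{align*}
We have $\norm{\psi_n(\tau)} \le 2M$. By~\eqref{approx}, $\psi_n(\cdot)y$ is Lipschitz with constant $2ML\norm{y}_Y$ for $y \in Y$. So the functions $(\tau,x') \mapsto \psi_n(\tau)x'$ are equicontinuous on $I \times X$. Along a free ultrafilter they therefore converge, uniformly on compact sets, to some $\psi(\tau)x'$. By~\eqref{approx} and (K3), $\psi_n$ satisfies~\eqref{null} for each fixed $y$ up to an error tending to $0$. Hence $\psi$ is a null solution, and $\psi = 0$. This contradicts the uniform convergence on $I \times \{x\}$.

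So the limit $U$ exists, and~\eqref{approx} shows that it is a Kato system. If $V$ is another one, then $\varphi \circ (U(t,\cdot) - V(t,\cdot))$, extended by $0$ beyond $t$, is a null solution for all $t \in I$ and $\varphi \in X^*$. Thus $V = U$.
\end{proof}

\begin{thm} \label{thm:pos}
Suppose $(A,Y)$ is a Kato family in an arbitrary Banach space $X$ and one of the following conditions holds.
\begin{itemize}
\item[(a)] For almost every $t$, the operator $A(t)|_Y : Y \to X$ is weakly compact or $A(t)^*$ is densely defined.
\item[(b)] $K \subset Y$.
\end{itemize}
Then the conclusions of Proposition~\ref{prop:null} hold. In particular, they hold if $X$ or $Y$ is reflexive. In case~(b), moreover, $t \mapsto U(t,s)y$ is Lipschitz in $X$ for $y \in Y$, has values in $Y$, and has the right derivative $A(t)U(t,s)y$ at every $t \in [s,1)$.
\end{thm}

\begin{proof}
Let $\psi$ be a null solution with $\norm{\psi(\tau)} \le 1$. Let $H_t$ be the absolutely convex hull of all vectors $e^{A(t_n)s_n} \dotsb e^{A(t_1)s_1}y$ with $t_1 \le \dots \le t_n \le t$, $s_i \ge 0$ and $y \in B_Y$, and let $K_t$ be its closure in $X$. These sets increase with $t$, and
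\begin{align} \label{Kt}
B_Y \subset H_t \subset M B_Y, \qquad e^{A(\tau)h} K_s \subset K_t \quad (s \le \tau \le t, \ h \ge 0).
\end{align}
For $x \in MB_Y$, and hence for $x \in MK$, we have
\begin{align} \label{lip}
|\psi(t)x - \psi(s)x| \le ML|t-s|, \qquad \norm{e^{A(t)h}x - x} \le M^2 L h.
\end{align}

(a) Put $N(t) := \sup_{x \in K_t} |\psi(t)x|$. By~\eqref{lip}, $N(t) + MLt$ is nondecreasing. So $N$ is differentiable almost everywhere and $N(1) - N(s) \ge \int_s^1 N'$. Since $N(1) = 0$, it is enough to prove $N' \ge 0$ almost everywhere.

Consider the countably many families
\begin{align*}
B(\tau) = \sum_n \lambda_n \, n \big( e^{A(\tau)/n} - 1 \big),
\end{align*}
where the sum is a finite convex combination with rational weights $\lambda_n$. They are strongly continuous in $X$, because
\begin{align*}
e^{A(t)h}y - e^{A(s)h}y = \int_0^h e^{A(t)(h-\sigma)} \big( A(t) - A(s) \big) e^{A(s)\sigma} y \, d\sigma \longrightarrow 0 \quad (t \to s)
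\end{align*}
for $y \in Y$. The functions
\begin{align*}
e_B(\tau) := \sup_{y \in B_Y} \big| \psi(\tau) \big( B(\tau) - A(\tau) \big) y \big| \le (M+1)L
\end{align*}
are therefore lower semicontinuous.

We claim that $\inf_B e_B(\tau) = 0$ at every $\tau$ where the hypothesis holds. On $Y$ we have
\begin{align*}
\psi(\tau) \circ n \big( e^{A(\tau)/n} - 1 \big) = \psi_n \circ A(\tau), \qquad \psi_n := \psi(\tau) \circ n \int_0^{1/n} e^{A(\tau)\sigma} d\sigma.
\end{align*}
If $A(\tau)^*$ is densely defined, then $\psi_n \to \psi(\tau)$ in norm and the claim follows. Otherwise, in our normalization, $(A(\tau)+\omega)|_Y$ is weakly compact, so its adjoint is weak$^*$-to-weak continuous (Lemma~VI.4.7 of~\cite{DS58}). Now $\psi_n \to \psi(\tau)$ weak$^*$ in $X^*$, and in the norm of $Y^*$ by~\eqref{lip}. Hence $\psi_n \circ A(\tau) \to \psi(\tau) \circ A(\tau)$ weakly in $Y^*$, and Mazur's lemma gives the claim.

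Fix $B$, put $c := \sum_n \lambda_n n$, and let $0 < t-s \le 1/c$ and $x \in H_s$. By~\eqref{Kt}, the vector $x' := x + \int_s^t B(\tau)x \, d\tau$ is an average of elements of $K_t$ and so lies in $K_t$. By~\eqref{null},
\begin{align*}
\psi(t)x' - \psi(s)x = \int_s^t \big( \psi(t) - \psi(\tau) \big) B(\tau)x \, d\tau + \int_s^t \psi(\tau) \big( B(\tau) - A(\tau) \big) x \, d\tau.
\end{align*}
Since $B(\tau)x \in 2cMK$, it follows from~\eqref{lip} that
\begin{align*}
N(s) \le N(t) + 2cML(t-s)^2 + M \int_s^t e_B(\tau) \, d\tau.
\end{align*}
Thus $N'(s) \ge -M e_B(s)$ for all $B$ whenever $N'(s)$ exists and $s$ is a Lebesgue point of all $e_B$. By the claim, $N' \ge 0$ almost everywhere.
\smallskip

(b) As in~\cite{Kobayasi79}, we let the step size depend on the current vector. Fix $\eps > 0$ and order the pairs $(t,x)$ with $x \in K_t$ by setting $(t,x) \preceq (t',x')$ if
\begin{align*}
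t \le t', \qquad \norm{x'-x} \le M^2L(t'-t), \qquad |\psi(t')x' - \psi(t)x| \le \eps (t'-t).
\end{align*}
Along a chain, $x$ is a Lipschitz function of $t$, and its limit at the supremum of the times gives an upper bound. So for $s \in I$ and $y \in B_Y$ there is a maximal pair $(t,x) \succeq (s,y)$. By hypothesis, $x \in Y$. If $t < 1$, put $x_h := e^{A(t)h}x \in K_{t+h}$. Then
\begin{align*}
\psi(t+h)x_h - \psi(t)x = \psi(t+h)(x_h - x) - \int_t^{t+h} \psi(\tau)A(\tau)x \, d\tau = o(h),
\end{align*}
which together with~\eqref{lip} contradicts maximality. So $t = 1$ and $|\psi(s)y| \le \eps$. This proves $\psi = 0$.

For $y \in B_Y$, the functions $U_\pi(\cdot,s)y$ have values in $MB_Y$ and Lipschitz constant $ML$ in $X$. Their limit is thus Lipschitz with values in $MK \subset Y$. The formula for the right derivative follows from~\eqref{katodiff}, applied to the vector $U(t,s)y$.
\end{proof}

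\subsection{Non-uniqueness in non-reflexive spaces}

From now on, $a$ denotes the $1$-periodic function with $a(t) = \max\{0, 1 - |4t-1|\}$ on $[0,1]$, and $b(t) := a(t+1/2)$. Both functions are continuous, have values in $[0,1]$ and have mean $1/4$. Moreover, $ab = 0$.

Recall that a Schauder decomposition $X = X_0 \oplus X_1 \oplus \dotsb$ is \emph{shrinking} if, for every $f \in X^*$, the norm of the restriction of $f$ to $X_n \oplus X_{n+1} \oplus \dotsb$ tends to $0$.

\begin{thm} \label{thm:nonuniq}
Suppose $X$ has a Schauder decomposition that is not shrinking. Then there is a Kato family in $X$ with infinitely many Kato systems.
\end{thm}

\begin{proof}
After grouping consecutive summands, we may assume that $\dim X_0 \ge 2$ and that there are $f \in X^*$ and a bounded sequence $v_j \in X_j$ with $f(v_j) = 1$ for all $j \ge 0$. Let $P_j$ be the projection onto $X_j$, let $f_j := f \circ P_j$, and let $D$ be the linear span of the $X_j$. Summation by parts gives
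\begin{align} \label{mult}
\Big\| \sum_j c_j P_j \Big\| \le C \Big( \sup_j |c_j| + \sum_j |c_{j+1} - c_j| \Big),
\end{align}
the series being strongly convergent if the right-hand side is finite. Put $n_j := 2^{j^2}$ and $\mu_j(x) := n_j f_j(x)$, and define
\begin{align*}
Y_1 := \Big\{ x : \norm{x}_Y := \sum_{j \ge 0} n_j \norm{P_j x} < \infty \Big\}, \qquad
Y := \Big\{ x \in Y_1 : f_0(x) = \sum_{j \ge 1} \mu_j(x) \Big\}.
\end{align*}
Then $Y$ is a closed hyperplane of the Banach space $Y_1$, and $Y \cap D$ is dense in $Y$. It is also dense in $X$, since it is the kernel of a functional on $D$ that is unbounded for the norm of $X$.
\smallskip

\emph{Step 1: birth processes in $X$.} Let $r_j$, $j \ge 1$, be piecewise continuous functions of time with
\begin{align} \label{rates}
0 < r_1 \le r_2 \le \dotsb \qquad \text{and} \qquad r_j \le n_j.
\end{align}
Define $G(t)$ on $D$ by $G(t) := 0$ on $X_0$ and
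\begin{align} \label{G}
G(t)x := r_j(t) \Big( -x + \frac{n_j}{n_{j+1}} f(x) v_{j+1} \Big) \qquad (x \in X_j, \ j \ge 1).
\end{align}
These operators extend to a bounded family in $L(Y_1,X)$, which is strongly continuous if the $r_j$ are continuous. Read componentwise, $x' = G(t)x$ is a triangular system. It implies the equations of a pure birth process,
\begin{align*}
\mu_1' = -r_1 \mu_1, \qquad \mu_j' = -r_j \mu_j + r_{j-1} \mu_{j-1} \quad (j \ge 2).
\end{align*}
Let $p_{ij}(t,s)$ be the value of $\mu_j(t)$ when $\mu(s)$ is the $i$-th unit vector. Then $p_{ij} \ge 0$, $\sum_j p_{ij} \le 1$ and $p_{jj}(t,s) = \exp(-\int_s^t r_j)$. The solution operator of the triangular system is
\begin{align} \label{T}
T(t,s)x = P_0 x + \sum_{j \ge 1} p_{jj}(t,s) P_j x + \sum_{1 \le i < j} \frac{n_i}{n_j} \, p_{ij}(t,s) f_i(x) v_j.
\end{align}
By~\eqref{rates}, $p_{jj}$ decreases with $j$. Since $\sum_{i<j} n_i/n_j < \infty$, \eqref{mult} shows that $T(t,s)$ is bounded on $X$. It is bounded on $Y_1$ because $\sum_j p_{ij} \le 1$. Both bounds are independent of $s$, $t$ and the rates. By~\eqref{T} and density, $T$ is strongly continuous in $X$. Moreover, $T(t,s)T(s,r) = T(t,r)$ and
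\begin{align} \label{Tint}
T(t,s)x - x = \int_s^t T(t,\tau) G(\tau) x \, d\tau \qquad (x \in Y_1).
\end{align}
Indeed, after applying $P_0 + \dots + P_N$ these become the usual identities for the truncated system, which has bounded coefficients.

Suppose now that the rates are constant. Then $T(\cdot,0)$ is a strongly continuous semigroup on $X$, and by~\eqref{Tint} its generator extends $G: Y_1 \to X$. It is strongly continuous on $Y_1$ too, since $\norm{Tx - x}_Y \le C(1-p_{ii}) \norm{x}_Y$ for $x \in X_i$, $i \ge 1$. If
\begin{align} \label{nonexpl}
\sum_j 1/r_j = \infty,
\end{align}
then $\sum_j p_{ij} = 1$ by the non-explosion criterion for birth processes (Section~XVII.4 of~\cite{Feller68}). In this case the semigroup leaves $Y$ invariant.
\smallskip

\emph{Step 2: choice of the rates.} Put $j_0 := 0$ and $j_{k+1} := j_k + n_{j_k}$, and call $\{j : j_k < j \le j_{k+1}\}$ the $k$-th block. For $j$ in this block and $t \ge 0$, set
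\begin{align} \label{rj}
r_j(t) := \big( 1 - \theta_k(t) \big) n_{j_k} + \theta_k(t) n_j,
\end{align}
where $\theta_{2i}(t) := a(N_i t)$ and $\theta_{2i+1}(t) := b(N_i t)$. These rates satisfy~\eqref{rates}. Since $n_{j_k} \le n_{j-1} = 2 \cdot 4^{-j} n_j$, the mean of $r_j$ is $\bar r_j = \frac14 n_j (1 + O(4^{-j}))$. We choose the frequencies $N_i$ so large that
\begin{align} \label{avg}
\Big| \int_s^t \big( r_j(\tau) - \bar r_j \big) \, d\tau \Big| \le 4^{-j} \qquad (j \ge 1, \ 0 \le s \le t).
\end{align}
This is possible because each $N_i$ concerns only finitely many $j$.

For each $t$, infinitely many $\theta_k(t)$ vanish, and each such block contributes $1$ to $\sum_j 1/r_j(t)$. So~\eqref{nonexpl} holds for the rates frozen at $t$. Let $A(t)$ be the generator of the corresponding semigroup. Any product of these semigroups is an operator~\eqref{T} for piecewise constant rates. By Step~1, $(A,Y)$ is therefore a Kato family. The operators~\eqref{T} for the time-dependent rates~\eqref{rj} form a Kato system, which we call $U$.
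\smallskip

\emph{Step 3: the expected time to explosion.} For $t \ge 0$ put
\begin{align*}
g_j(t) := \int_t^\infty p_{jj}(\sigma,t) \, d\sigma, \qquad (Q_j g)(t) := \int_t^\infty p_{jj}(\sigma,t) r_j(\sigma) g(\sigma) \, d\sigma.
\end{align*}
By~\eqref{avg}, $n_j g_j = 4 + O(4^{-j})$ uniformly in $t$. The $Q_j$ are contractions on the bounded continuous functions on $[0,\infty)$. Hence the series $h_j := g_j + Q_j g_{j+1} + Q_j Q_{j+1} g_{j+2} + \dotsb$ converges uniformly, and $h_j - g_j = O(1/n_{j+1})$. Differentiating $h_j = g_j + Q_j h_{j+1}$, we arrive at
\begin{align} \label{h}
h_j' = r_j (h_j - h_{j+1}) - 1, \qquad n_j h_j = 4 + O(4^{-j}).
\end{align}
Consequently
\begin{align*}
\chi(t) := t f_0 + \sum_{j \ge 1} h_j(t) \mu_j = t f_0 + 4(f - f_0) + \sum_{j \ge 1} \big( n_j h_j(t) - 4 \big) f_j
\end{align*}
defines a norm continuous map $\chi: I \to X^*$. For $y \in Y \cap D$, the identity $f_0(y) = \sum_{j \ge 1} \mu_j(y)$ together with~\eqref{h} and~\eqref{G} gives
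\begin{align*}
\frac{d}{dt} \chi(t)y = \sum_{j \ge 1} r_j(t) \big( h_j(t) - h_{j+1}(t) \big) \mu_j(y) = -\chi(t)A(t)y.
\end{align*}
By density,
\begin{align} \label{chi}
\chi(t)y - \chi(s)y = -\int_s^t \chi(\tau)A(\tau)y \, d\tau \qquad (y \in Y).
\end{align}

\emph{Step 4: further Kato systems.} Put $\psi(t,s) := \chi(t) U(t,s) - \chi(s) \in X^*$. Then $\psi(t,r) = \psi(t,s)U(s,r) + \psi(s,r)$, and by~\eqref{Tint} and~\eqref{chi},
\begin{align*}
\psi(t,s)y = \int_s^t \psi(t,\tau) A(\tau) y \, d\tau \qquad (y \in Y).
\end{align*}
Choose $w \in X_0 \setminus \{0\}$ with $f(w) = 0$. Then $U(t,s)w = w$ and $\psi(t,s)w = 0$. These four identities show that
\begin{align*}
V_c(t,s)x := U(t,s)x + c \, \big( \psi(t,s)x \big) w
\end{align*}
is a Kato system for every $c \in \C$. The $V_c$ are distinct, because $\psi(t,s)v_0 = t-s$.
\end{proof}

\begin{thm} \label{thm:main}
Suppose $X$ has a Schauder basis. Then every Kato family in $X$ has exactly one Kato system if and only if $X$ is reflexive.
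\end{thm}

\begin{proof}
If $X$ is reflexive, Theorem~\ref{thm:pos} applies. By Zippin's theorem~\cite{Zippin68}, a non-reflexive space with a basis has a basis that is not shrinking, and then Theorem~\ref{thm:nonuniq} applies.
\end{proof}

\subsection{Non-existence}

We call a continuous function $x: I \to X$ a \emph{weak solution} with initial value $y$ if
\begin{align*}
\varphi(x(t)) = \varphi(y) + \int_0^t \big( A(\tau)^* \varphi \big)(x(\tau)) \, d\tau \qquad (t \in I)
\end{align*}
for all $\varphi \in \bigcap_\tau D(A(\tau)^*)$ with $\sup_\tau \norm{A(\tau)^* \varphi} < \infty$. Every classical solution is a weak solution. So is every absolutely continuous function that solves the equation almost everywhere.

\begin{thm} \label{thm:nonex}
\begin{itemize}
\item[(i)] There are a Kato family $(A,Y)$ in $\ell^1 \oplus c_0$ and a vector $y \in Y$ such that no weak solution with initial value $y$ exists. Moreover, $U_{\pi_n}(1,0)y$ fails to converge weakly for every sequence of partitions with $\operatorname{mesh}(\pi_n) \to 0$.
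\item[(ii)] There is a Kato family in a separable Banach space that has no Kato system.
\end{itemize}
\end{thm}

\begin{proof}
We couple a Markov chain to a sequence of pumps. The $k$-th pump is switched on when the chain reaches level $k$, and it delivers an amount of order $2^{-k}$ each time $t$ advances by $2^{-k}$. The chain may rest for arbitrarily long, but at level $j$ it can do so only while $t$ stays in one interval of length $4 \cdot 2^{-j}$. This will give stability in $X$. After the explosion all pumps run at once, and their output is no longer a null sequence.
\smallskip

\emph{Step 1: the spaces and the equations.} Let $E_k$, $k \ge 1$, be finite-dimensional normed spaces. Let $W$ be their $c_0$-sum and $Z$ a closed subspace of their $\ell^\infty$-sum. We write $z[k]$ for the $k$-th entry of $z \in Z$. We assume that the finitely supported elements of $Z$ are dense in $Z \cap W$. The spaces will be specified in Steps~4 and~5.

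A \emph{site} is a pair $\alpha = (j,i)$ of integers with $j \ge 1$ and $0 \le i \le 2^j$, and its \emph{level} is $|\alpha| := j$. Put
\begin{align*}
\phi_\alpha(t) := \max\{0, 1 - |2^j t - i|\}, \qquad J_\alpha := \{ t : |2^j t - i| \le 2 \}.
\end{align*}
Then $\sum_{|\alpha| = j} \phi_\alpha = 1$ on $I$. Choose continuous functions $\theta_\alpha: I \to [0,1]$ with $\theta_\alpha \phi_\alpha = 0$ and $\theta_\alpha = 1$ outside $J_\alpha$.

Let $X$ be the space of all $x = (z,\mu,u,w)$ with $z, \mu_\alpha \in Z$ and $u, w \in W$ such that
\begin{align*}
\norm{x} := \norm{z} + \sum_\alpha 2^{-|\alpha|} \norm{\mu_\alpha} + \sup_k \norm{u_k} + \sup_k \norm{w_k} < \infty.
\end{align*}
Let $Y$ consist of those $x$ with $\sum_\alpha \norm{\mu_\alpha} < \infty$, $z - \sum_\alpha \mu_\alpha \in W$ and $(2^k u_k) \in W$. It is a Banach space with the norm
\begin{align*}
\norm{x}_Y := \norm{z} + \sum_\alpha \norm{\mu_\alpha} + \sup_k 2^k \norm{u_k} + \sup_k \norm{w_k}.
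\end{align*}
Let $F \subset Y$ be the subspace where $\mu$, $u$, $w$ and $z - \sum_\alpha \mu_\alpha$ are finitely supported. It is dense in $Y$. It is also dense in $X$: if $\mu$ is finitely supported, we can achieve $z = \sum_\alpha \mu_\alpha$ by placing the defect at a site of high level, at an arbitrarily small cost in the norm of $X$.

With $m_k := \big( z - \sum_{|\alpha| < k} \mu_\alpha \big)[k]$, consider the system
\begin{equation} \label{sys}
\begin{aligned}
z' &= 0, \\
\mu_\beta' &= -2^{|\beta|} \theta_\beta(t) \mu_\beta + \phi_\beta(t) \sum_{|\alpha| = |\beta| - 1} 2^{|\alpha|} \theta_\alpha(t) \mu_\alpha, \\
u_k' &= -2^k u_k + a(2^k t) \, m_k, \\
w_k' &= 2^k b(2^k t) \, u_k.
\end{aligned}
\end{equation}
A \emph{clock} is a nondecreasing function $\gamma: [0,T] \to I$. Given a clock, we read the primes in~\eqref{sys} as derivatives in $\tau \in [0,T]$ and evaluate the coefficients at $t = \gamma(\tau)$. Every coordinate belongs to a closed subsystem of finitely many equations. So~\eqref{sys} has a unique coordinatewise solution for each initial value. We call it the \emph{formal solution}, since $u(\tau)$ and $w(\tau)$ need not lie in $W$. The expressions for the two norms still make sense for it.
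\smallskip

\emph{Step 2: the stability estimates.} We show that, for every clock,
\begin{align} \label{stab}
\norm{x(T)}_Y \le (2+T) \norm{x(0)}_Y, \qquad \norm{x(T)} \le (14+T) \norm{x(0)}.
\end{align}
We have $\mu_\beta(\tau) = \sum_\alpha p_{\alpha\beta}(\tau) \mu_\alpha(0)$, where $p_{\alpha\beta} \ge 0$, $\sum_\beta p_{\alpha\beta} \le 1$, and $p_{\alpha\beta} = 0$ for $|\beta| < |\alpha|$. So $\sum_\beta \norm{\mu_\beta(\tau)}$ does not exceed its initial value. It follows that $\norm{m_k(\tau)}$, and then $2^k \norm{u_k(\tau)}$, are at most $\norm{x(0)}_Y$. This gives the first estimate.

For the second we split the initial value. If $\mu(0) = 0$, then $m_k = z[k]$ and
\begin{align*}
\norm{u_k(T)} \le \norm{u_k(0)} + \norm{z}, \qquad \norm{w_k(T)} \le \norm{w_k(0)} + \norm{u_k(0)} + T\norm{z}.
\end{align*}
It remains to treat the case where the only nonzero coordinate of $x(0)$ is $\mu_\alpha(0) = \zeta$. Put $j := |\alpha|$, so that $\norm{x(0)} = 2^{-j}\norm{\zeta}$, and write $p_\beta := p_{\alpha\beta}$. Then
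\begin{align*}
m_k = -\sum_{j \le |\beta| < k} p_\beta \, \zeta[k],
\end{align*}
which vanishes for $k \le j$. Hence the $\mu$-part and the $u$-part of $\norm{x(T)}$ are each at most $2^{-j}\norm{\zeta}$. Moreover,
\begin{gather}
w_k(T) = -\sum_{j \le |\beta| < k} \int_0^T p_\beta(\sigma) g_k(\sigma) \, d\sigma \; \zeta[k], \label{wk} \\
g_k(\sigma) := a(2^k\gamma(\sigma)) \int_\sigma^T 2^k e^{-2^k(\tau-\sigma)} \, b(2^k\gamma(\tau)) \, d\tau \in [0,1]. \notag
\end{gather}

Let $\Lambda$ be a connected component of $\{t : a(2^k t) > 0\}$. Since $\gamma$ is monotone, $\gamma^{-1}(\Lambda)$ is empty or an interval, and $b(2^k\gamma(\cdot))$ vanishes on it. If $\sigma^*$ is its right endpoint, then $g_k(\sigma) \le e^{-2^k(\sigma^* - \sigma)}$ on this interval. So it contributes at most $2^{-k}$ to the integral of $g_k$. At most $2^k|J_\beta| + 2$ components $\Lambda$ meet $J_\beta$. For $l := |\beta| < k$ we conclude that
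\begin{align} \label{window}
\int_{\gamma^{-1}(J_\beta)} g_k(\sigma) \, d\sigma \le |J_\beta| + 2 \cdot 2^{-k} \le 5 \cdot 2^{-l}.
\end{align}

Next let $\rho_\beta$ be the total mass that enters the site $\beta$. That is, $\rho_\beta$ is $p_\beta(0)$ plus the integral over $[0,T]$ of the last term in the equation for $p_\beta$ in~\eqref{sys}. Integrating that equation gives
\begin{align*}
p_\beta(\sigma) \le \rho_\beta, \qquad \int_0^T 2^l \theta_\beta(\gamma(\sigma)) p_\beta(\sigma) \, d\sigma \le \rho_\beta.
\end{align*}
The second inequality and $\sum_{|\beta| = l+1} \phi_\beta = 1$ yield $\sum_{|\beta| = l} \rho_\beta \le 1$ for all $l \ge j$, by induction. Since $\theta_\beta = 1$ outside $J_\beta$, we obtain with~\eqref{window}
\begin{align*}
\int_0^T p_\beta g_k \le \int_0^T \theta_\beta(\gamma) p_\beta + \rho_\beta \int_{\gamma^{-1}(J_\beta)} g_k \le 6 \cdot 2^{-l} \rho_\beta.
\end{align*}
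Summing over $\beta$ in~\eqref{wk}, we find
\begin{align} \label{key}
\norm{w_k(T)} \le 12 \cdot 2^{-j} \norm{\zeta} \qquad (k \ge 1).
\end{align}
This proves~\eqref{stab}.
\smallskip

\emph{Step 3: the Kato family.} Take the constant clock $\gamma \equiv t$ and $x(0) \in F$, with $\mu(0)$ supported on the levels up to $N$. A site $\beta$ of level $N+1$ receives mass only if $\phi_\beta(t) > 0$, and then $\theta_\beta(t) = 0$. So no mass reaches level $N+2$, and $\sum_\beta \mu_\beta$ is constant. Hence $m_k \equiv 0$ for all large $k$. The solution thus stays in $F$, only finitely many of its coordinates vary, and it is smooth as a function with values in $Y$.

By~\eqref{stab}, the resulting semigroup on $F$ extends to strongly continuous semigroups on $X$ and on $Y$. Let $A(t)$ be the generator in $X$. Time-ordered products correspond to clocks that are step functions, so (K1) and (K2) follow from~\eqref{stab}. For $y \in F$, the vector $A(t)y$ is the right-hand side of~\eqref{sys}. It is continuous in $t$, and $\norm{A(t)y} \le 3\norm{y}_Y$. Since $A(t)$ is closed and $F$ is dense in $Y$, (K3) follows.

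We also record the formal solution for the clock $\gamma(\tau) = \tau$ on $[0,1]$ and the initial value $(\zeta,0,0,0)$. Let $\xi' = -\xi + a$ and $\xi(0) = 0$. Then $u_k(t) = 2^{-k} \xi(2^k t) \zeta[k]$. Since $\xi(\sigma+1) \ge \xi(\sigma)$, we get
\begin{align} \label{eta}
w_k(1) = \eta_k \zeta[k], \qquad \eta_k := 2^{-k} \int_0^{2^k} b\,\xi \ \ge \ \kappa := \int_0^1 b\,\xi > 0.
\end{align}

\emph{Step 4: proof of (i).} Take $E_k := \C$, $\zeta := (1,1,\dots)$ and $Z := \C\zeta$. Then $X$ is isomorphic to $\ell^1 \oplus c_0$. Choose a site $\alpha$ with $12 \cdot 2^{-|\alpha|} \le \kappa/2$. Let $y \in F$ have the coordinates $z = \mu_\alpha = \zeta$, all others being $0$. By~\eqref{key} and~\eqref{eta}, the formal solution for $\gamma(\tau) = \tau$ with initial value $y$ satisfies $|w_k(1)| \ge \kappa/2$ for all $k$. Its value at time $1$ is therefore not in $X$.

The space $F$ is dense and invariant, hence a core for each $A(t)$. So every coordinate functional $\varphi$ lies in all $D(A(t)^*)$, and $A(t)^*\varphi$ is given by the right-hand side of~\eqref{sys}. A weak solution would thus coincide with the formal solution, which is impossible. Furthermore, each coordinate of $U_{\pi_n}(1,0)y$ converges to that of the formal solution, by continuous dependence for finite linear systems. So there is no weak limit in $X$.
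\smallskip

\emph{Step 5: proof of (ii).} We need a separable $Z \supset W$ in which $W$ is not complemented, and we use a known construction (see~\cite{JO01}). By Enflo's theorem~\cite{Enflo73}, there is a separable Banach space $E$ without the approximation property. Let $E_1 \subset E_2 \subset \dotsb$ be finite-dimensional subspaces with dense union. Let $Z$ consist of all sequences with $z[k] \in E_k$ that converge in $E$. Then $Z$ and $X$ are separable, and the limit map $Z \to E$ is onto with kernel $W$. If $W$ were complemented, this map would have a bounded right inverse $S$. The finite rank operators $e \mapsto (Se)[k]$ would then converge strongly to the identity of $E$, contrary to the choice of $E$.

Suppose $U$ is a Kato system. Let $R\zeta$ be the $w$-component of $U(1,0)(\zeta,0,0,0)$, so that $R \in L(Z,W)$. If $\zeta$ is finitely supported, the formal solution $x(\cdot)$ leading to~\eqref{eta} is a continuously differentiable solution of~\eqref{ivp} with values in a finite-dimensional subspace of $F$. By~\eqref{katodiff}, $U(1,s)x(s)$ is constant in $s$. Hence $R\zeta = (\eta_k \zeta[k])_k$ for such $\zeta$, and by density for all $\zeta \in W$. Since $\eta_k \ge \kappa$, the map $\zeta \mapsto (\eta_k^{-1} (R\zeta)_k)_k$ is a bounded projection of $Z$ onto $W$. This is a contradiction.
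\end{proof}

\subsection{Some remarks}

1. Kato's formulation of his theorem includes the bound $\norm{U(t,s)} \le Me^{\omega(t-s)}$. Requiring it does not restore uniqueness. In Theorem~\ref{thm:nonuniq} we may take $\omega = 0$ and any $M$ strictly larger than the uniform bound for~\eqref{T}, and then all $V_c$ with small $|c|$ obey the estimate.
\smallskip

2. In Theorem~\ref{thm:nonuniq}, the pair $(A,Y_1)$ is a Kato family as well, and it satisfies condition~(b) of Theorem~\ref{thm:pos}. So the product approximants converge to $U$, and only uniqueness is lost. Since $K \subset Y_1 \subset D(A(t))$ there, condition~(b) cannot be weakened to $K \subset \bigcap_t D(A(t))$. We do not know in exactly which spaces the stronger failures of Theorem~\ref{thm:nonex} occur.
\smallskip

3. In the same example, $Y$ is a core for every $A(t)$. Nevertheless the functions $v' - A(\cdot)v$ with $v \in C^1(I,Y)$ and $v(0) = 0$ are not dense in $L^1(I,X)$, since $\psi(1,\cdot)$ annihilates them. Thus the range condition on which proofs by evolution semigroups rely (compare Section~2.4 of~\cite{Schmid16}) does not follow from (K1)--(K3).
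\smallskip

4. Some assumption on $X$ is needed in Theorem~\ref{thm:main}. On $\ell^\infty$ and $L^\infty(0,1)$ every generator is bounded, by a theorem of Lotz~\cite{Lotz85}. So Theorem~\ref{thm:pos}(a) applies to all Kato families in these non-reflexive spaces.
\smallskip

5. Theorem~\ref{thm:pos}(b) gives the existence of $U$, the invariance of $Y$ and the right differentiability in the theorem on group generators from~\cite{Schmid16}, without group structure, uniform convexity or auxiliary norms. Those hypotheses remain in use there for the continuity of the solutions in $Y$, which we do not assert. Kobayasi's theorem~\cite{Kobayasi79} holds in every Banach space. Theorem~\ref{thm:nonex} shows that its hypothesis on the isomorphisms $S(t)$ cannot be reduced to (K2), even if one asks only for weak solutions.

\section{Some applications}

\subsection{Banach lattices}

The spaces $L^1(0,1)$, $C[0,1]$, $\ell^1$ and $c_0$ have bases and are covered by Theorem~\ref{thm:main}. For separable lattices no basis is needed.

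\begin{cor} \label{cor:lattice}
Suppose $X$ is a separable Banach lattice. Then every Kato family in $X$ has exactly one Kato system if and only if $X$ is reflexive.
\end{cor}

\begin{proof}
A non-reflexive Banach lattice has a closed sublattice isomorphic to $c_0$ or to $\ell^1$, and in the second case it has a complemented copy of $\ell^1$ (Sections~2.3 and~2.4 of~\cite{MN91}). In a separable space every copy of $c_0$ is complemented, by Sobczyk's theorem. The unit vector basis of $\ell^1$ and the summing basis of $c_0$ are not shrinking. Adding the complement to the first summand gives a non-shrinking decomposition of $X$. Now apply Theorems~\ref{thm:pos} and~\ref{thm:nonuniq}.
\end{proof}

For particular subspaces $Y$ the answer can still be positive. If $X = L^1(\nu)$ and $Y = L^1(w\,d\nu)$ with a finite weight $w \ge 1$, then $B_Y$ is closed in $X$ by Fatou's lemma. So Theorem~\ref{thm:pos}(b) applies whenever stability in $Y$ comes from a moment estimate of this kind.

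\subsection{Sums of generators}

The autonomous analogue of Kato's problem concerns the sum of two generators $A$ and $B$. We call $(A,B,Y)$ a \emph{stable triple} if $Y \subset D(A) \cap D(B)$ is admissible for both operators and if, for some $M$ and $\omega$, all products $e^{C_n s_n} \dotsb e^{C_1 s_1}$ with $C_i \in \{A,B\}$ are bounded by $Me^{\omega(s_1 + \dots + s_n)}$ in $X$ and in $Y$. In the next result, the sufficiency of reflexivity is essentially known from~\cite{DPG75}, \cite{NZ09}. The point is its necessity.

\begin{cor}
Suppose $X$ has a Schauder basis or is a separable Banach lattice. Then $(A+B)|_Y$ has a closure that generates a strongly continuous semigroup, for every stable triple in $X$, if and only if $X$ is reflexive.
\end{cor}

\begin{proof}
Let $X$ be reflexive. We may assume $\omega = 0$. By Chernoff's theorem (Theorem~III.5.2 of~\cite{EN00}), applied to $e^{Ah}e^{Bh}$, it is enough to show that $(1-A-B)Y$ is dense. Let $\chi \in X^*$ annihilate this space. Let $H \subset MB_Y$ be the convex hull of the images of $B_Y$ under all products of the two semigroups. The adjoint semigroups are strongly continuous, so that
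\begin{align*}
\chi \big( \tfrac12 (e^{Ah} + e^{Bh}) x \big) = \chi(x) + \tfrac h2 \chi\big( (A+B)x \big) + o(h) = \big( 1 + \tfrac h2 \big) \chi(x) + o(h)
\end{align*}
uniformly in $x \in H$. Thus $N := \sup_H |\chi|$ satisfies $(1+h/2)N \le N + o(h)$, and $\chi = 0$.

If $X$ is not reflexive, it has a non-shrinking decomposition, and we use the notation of the proof of Theorem~\ref{thm:nonuniq}. Let $A$ be the generator for the constant rates~\eqref{rj} with $\theta_k = 1$ for even $k$ and $\theta_k = 0$ for odd $k$. Let $B$ be the generator for the opposite choice. By Step~1 of that proof, $(A,B,Y)$ is a stable triple. On $Y$, the sum $A+B$ is given by~\eqref{G} with $r_j = n_j + n_{j_k}$ for $j$ in the $k$-th block. For $\lambda > 0$ put $c_j := \prod_{i \ge j} r_i/(\lambda + r_i)$. Then
\begin{align*}
r_j(c_{j+1} - c_j) = \lambda c_j, \qquad n_j(c_j - 1) = -\lambda + O(4^{-j}).
\end{align*}
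So $\chi := f_0 + \sum_{j \ge 1} (c_j - 1)\mu_j$ is a nonzero element of $X^*$, and
\begin{align*}
\chi\big( (A+B)y \big) = \sum_{j \ge 1} r_j (c_{j+1} - c_j) \mu_j(y) = \lambda \sum_{j \ge 1} c_j \mu_j(y) = \lambda \chi(y) \qquad (y \in Y \cap D).
\end{align*}
Hence $(\lambda - A - B)Y$ is not dense for any $\lambda > 0$, and the closure of $(A+B)|_Y$ cannot be a generator.
\end{proof}

\end{document}
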